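\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\bin}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\NPS}{\textsf{NP-S}}
\newcommand{\LOP}{\textsf{LOP}}
\newcommand{\Regret}{\textsc{Interval Min-Max Regret}\text{-}\Lambda}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rad}{rad}

\title{Regret as a Radius: A Short Completeness Proof for Interval Min-Max Regret}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Gr\"une, Orlin, and Wulf proved that min-max regret optimization under interval uncertainty is $\Sigma_2^p$-complete for every $\LOP$-complete nominal problem.
Their proof first treats a regret version of \textsc{Satisfiability}, transfers its hardness to minimization problems, and then turns to maximization problems.
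We give a direct proof of the full theorem that fits on one page.
With intervals placed symmetrically around the scaled nominal weights, the min-max regret is the \emph{Hamming radius} of a set of bit strings, whatever the optimization sense.
Deciding whether this radius is smaller than the dimension is $\Sigma_2^p$-hard by the definition of the class.
The proof uses no Boolean formulas, no known $\Sigma_2^p$-complete problem, and no duality.
As a by-product, we show that approximating the min-max regret within any constant factor below $2$ is $\Sigma_2^p$-hard as well, which matches the guarantee of the midpoint algorithm.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A decision often has to be fixed before its costs are known.
The min-max regret criterion judges such a decision against the best one in hindsight \cite{ABV09}.
For a family $\sol$ of feasible solutions and a set $C$ of possible cost functions, it asks for
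$$
    \min_{S \in \sol} \ \max_{c \in C} \ \Bigl( c(S) - \min_{T \in \sol} c(T) \Bigr).
$$
Under interval uncertainty, each cost varies in its own interval, independently of the others.
A solution is good if it survives the comparison with every competitor $T$, so the problem naturally belongs to the class $\Sigma_2^p$ \cite{Woe21}.

\subparagraph*{Complexity of min-max regret.}
Completeness for this class was first shown for individual problems, namely for knapsack by Deineko and Woeginger \cite{DW10} and for maximum benefit set cover by Coco, Santos, and Noronha \cite{CSN22}.
Johannes \cite{Joh11} lifted structure-preserving $\NP$-hardness reductions to the second level of the polynomial hierarchy, and Gr\"une and Wulf \cite{GW25} obtained a meta-theorem of this kind for min-max regret.
Building on the class $\NPS$ \cite{GJOW26}, Gr\"une, Orlin, and Wulf \cite{GOW26} then defined \emph{linear objective problems} ($\LOP$) and proved the following.
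\begin{quote}
    If a minimization or maximization problem is $\LOP$-complete, then its interval min-max regret version is $\Sigma_2^p$-complete.
\end{quote}
Their compendium shows that the hypothesis holds for \textsc{Vertex Cover}, \textsc{Knapsack}, \textsc{TSP}, \textsc{Steiner Tree}, and many other problems.

\subparagraph*{The known proof.}
The hardness proof in \cite{GOW26}, which is the simplest we are aware of, has four stages.
It starts from the $\Sigma_2^p$-completeness of \textsc{$\exists\forall$DNF-Sat} \cite{Sto76,Wra76}.
It reduces this problem to a restricted regret version of \textsc{Satisfiability} over pairs of complementary literals.
It transfers hardness to minimization problems by matching the cost scenarios of two regret instances and proving three claims about them.
Finally, it handles maximization problems, either by a duality theory for $\LOP$ or by repeating the transfer with complemented costs.
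The earlier meta-theorem of \cite{GW25} also passes through \textsc{Satisfiability}.

\paragraph*{Contributions}

We prove the same theorem by a single reduction from an arbitrary language in $\Sigma_2^p$.
Three observations make this possible.
\begin{itemize}
    \item An $\LOP$-complete problem receives a reduction from \emph{every} problem in $\LOP$, so we can feed it the verifier of the language itself.
    This removes \textsc{$\exists\forall$DNF-Sat} and the intermediate regret problem.
    \item In terms of the midpoints and half-widths of the intervals, the maximum regret has a closed form in which no scenario appears.
    The scenario matching and the three claims give way to reading off one equation.
    \item With symmetric intervals, the uncertainty contributes a Hamming distance to this equation.
    Since a distance is symmetric in the two solutions, we need neither literal pairs nor a separate argument for maximization.
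\end{itemize}
Together, they show that the min-max regret can be made equal to the Hamming radius of any nonempty set of strings with an $\NP$ membership test (\Cref{lem:radius}).
The theorem follows by choosing a set that contains half of the cube.
From \cite{GOW26} we take definitions only, and the proof cites no result.

Choosing the set to be an error-correcting code instead, we find that no constant approximation factor below $2$ is achievable even with an $\NP$ oracle, unless the polynomial hierarchy collapses (\Cref{thm:gap}).
To our knowledge, this is new.

\subparagraph*{Relation to the earlier proof.}
The framework and the main theorem are due to \cite{GOW26}, and so are three devices that we keep: zero-weight source problems, scaling the nominal weights until they dominate the uncertainty, and an extra bit that makes half of all strings feasible.
The last one is their padding variable $z$, which they also use with an adversary who seeks the opposite assignment.
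\Cref{lem:formula} is a rewriting of the classical description of worst-case scenarios \cite{ABV09,DW10}.
Our contribution is the route through the radius, which makes the other parts of their proof unnecessary.

\paragraph*{Paper Organization}
\Cref{sec:preliminaries,sec:framework} fix notation and recall the definitions.
\Cref{sec:regret} introduces the regret problem and shows containment in $\Sigma_2^p$, and \Cref{sec:hardness} proves hardness.
\Cref{sec:approximation} treats approximation and is not needed for the main theorem.
\Cref{sec:conclusion} lists limitations and open questions.

\section{Preliminaries}
\label{sec:preliminaries}

\subparagraph*{Complexity.}
A language $L$ belongs to $\Sigma_2^p$ if there is a polynomial-time computable function $V$ with values in $\bin$ such that every word $a$ satisfies
\begin{equation}
\label{eq:sigma2}
    a \in L \iff \exists x \in \bin^k \ \forall y \in \bin^m : V(a,x,y) = 1 .
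\end{equation}
Here and below, string lengths such as $k$, $m$, and $n$ are positive integers that are polynomially bounded in $|a|$ and computable from $a$ in polynomial time.
Hardness refers to polynomial-time many-one reductions.

\subparagraph*{Sets and strings.}
For a real-valued function $c$ and a finite set $S$, we put $c(S) := \sum_{u \in S} c(u)$.
The symmetric difference of $S$ and $T$ is $S \triangle T$.
We write $d$ for the Hamming distance and $\overline v$ for the bitwise complement of a string $v$.
The \emph{radius} of a nonempty set $F \subseteq \bin^n$ is
$$
    \rad(F) := \min_{v \in F} \ \max_{v' \in F} \ d(v,v').
$$
The only string at distance $n$ from $v$ is $\overline v$.
Hence $\rad(F) = n$ if $F$ is closed under complementation, and $\rad(F) \leq n-1$ otherwise.

\section{Framework}
\label{sec:framework}

This section recalls the notions of \cite{GJOW26,GOW26} that occur in the theorem.

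\begin{definition}[Linear Objective Problem]
    A problem in $\NPS$ assigns to each instance $I$ a universe $\U(I)$ of polynomial size and a solution set $\sol(I) \subseteq 2^{\U(I)}$ whose members can be recognized in polynomial time.
    A problem $\Lambda = (\I,\U,\sol,w,t,\sigma)$ in $\LOP$ has in addition a sense $\sigma \in \{\min,\max\}$, and each of its instances $I \in \I$ carries weights $w : \U(I) \to \Z_{\geq 0}$ and a threshold $t \in \Z$.
    A solution $S$ is \emph{threshold-feasible} if $w(S) \leq t$ (for $\sigma = \min$) or $w(S) \geq t$ (for $\sigma = \max$).
    The question is whether such a solution exists.
\end{definition}

The instance set may restrict which weights and thresholds occur.
As usual, instances can be recognized, and their universes listed, in polynomial time.
We write $\sol_{opt}(I)$ for the set of solutions that are optimal with respect to $w$ and $\sigma$.
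An instance is \emph{tight} if it is a yes-instance that turns into a no-instance when its threshold is made stricter by one.
As the weights are integers, the threshold-feasible solutions of a tight instance are precisely the optimal ones.

\begin{definition}[Tight Solution-embedding Reduction]
\label{def:tse}
    A \emph{tight solution-embedding reduction} from $\Lambda_0$ to $\Lambda$ consists of a polynomial-time many-one reduction $g$ and injections $f_J : \U_0(J) \to \U(g(J))$, computable in polynomial time from the instance $J$ of $\Lambda_0$, such that for every tight $J$:
    \begin{enumerate}
        \item the instance $g(J)$ is tight;
        \item for each threshold-feasible solution $R$ of $J$, some threshold-feasible solution $S$ of $g(J)$ satisfies $S \cap f_J(\U_0(J)) = f_J(R)$;
        \item for each threshold-feasible solution $S$ of $g(J)$, the set $f_J^{-1}(S)$ is a threshold-feasible solution of $J$.
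    \end{enumerate}
    A problem $\Lambda \in \LOP$ is \emph{$\LOP$-complete} if every $\Lambda_0 \in \LOP$ has such a reduction to $\Lambda$.
\end{definition}

Since both instances are tight, conditions 2 and 3 say that
\begin{equation}
\label{eq:tse}
    \{ f_J^{-1}(S) : S \in \sol_{opt}(g(J)) \} \ \text{ is the set of optimal solutions of } J .
\end{equation}

\section{Min-Max Regret Problems with Interval Uncertainty}
\label{sec:regret}

Let $\Lambda \in \LOP$.
To treat both senses at once, put $s := 1$ if $\sigma = \min$ and $s := -1$ if $\sigma = \max$.
The \emph{regret} of a solution $S \in \sol(I)$ under a cost function $c$ is
$$
    \reg(S,c) := \max_{T \in \sol(I)} s \cdot \bigl( c(S) - c(T) \bigr).
$$

\begin{definition}[Min-Max Regret Problem with Interval Uncertainty]
    An instance of $\Regret$ consists of an instance $I$ of $\Lambda$, integers $\underline c_u \leq \overline c_u$ for all $u \in \U(I)$, and an integer $t_R$.
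    Let $C$ be the set of real cost functions with $\underline c_u \leq c(u) \leq \overline c_u$ for all $u$, and let $r(S) := \max_{c \in C} \reg(S,c)$.
    The question is whether the \emph{min-max regret} $\min_{S \in \sol(I)} r(S)$ is at most $t_R$, where $\min \emptyset = +\infty$.
\end{definition}

We describe the interval of $u$ by its midpoint $\mu(u) := (\overline c_u + \underline c_u)/2$ and its half-width $\rho(u) := (\overline c_u - \underline c_u)/2$.

\begin{lemma}
\label{lem:formula}
    Every $S \in \sol(I)$ satisfies $r(S) = \max_{T \in \sol(I)} D(S,T)$, where
    $$
        D(S,T) := s \cdot \bigl( \mu(S) - \mu(T) \bigr) + \rho(S \triangle T).
    $$
\end{lemma}
\begin{proof}
    Exchange the maxima over $c$ and $T$.
    For fixed $T$, we have
    $$
        s \cdot \bigl( c(S) - c(T) \bigr) = s \cdot \bigl( \mu(S) - \mu(T) \bigr) + \sum_{u \in S \triangle T} \pm \bigl( c(u) - \mu(u) \bigr),
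    $$
    with signs that do not depend on $c$.
    The summands range independently over $[-\rho(u), \rho(u)]$, so the largest value of the sum is $\rho(S \triangle T)$.
\end{proof}

\begin{corollary}
\label{cor:containment}
    For every $\Lambda \in \LOP$, the problem $\Regret$ is in $\Sigma_2^p$.
\end{corollary}
\begin{proof}
    The answer is yes if and only if there is $S \subseteq \U(I)$ such that all $T \subseteq \U(I)$ pass the following polynomial-time test: $S \in \sol(I)$, and $T \in \sol(I)$ implies $D(S,T) \leq t_R$.
\end{proof}

\section{The Complexity of Min-Max Regret}
\label{sec:hardness}

We can now state the theorem of Gr\"une, Orlin, and Wulf and give the new proof.

\begin{theorem}[\cite{GOW26}]
\label{thm:main}
    For every $\LOP$-complete problem $\Lambda$, of either optimization sense, $\Regret$ is $\Sigma_2^p$-complete.
\end{theorem}

The plan is to let the optimal solutions of $\Lambda$ spell out a set $F$ of strings on $n$ designated elements.
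Only these elements receive uncertain costs.
Then $D(S,T)$ is a weight difference plus a Hamming distance, and the min-max regret is the radius of $F$.

\begin{lemma}[Radius Lemma]
\label{lem:radius}
    Let $\Lambda$ be $\LOP$-complete, and let $Q$ be a polynomial-time predicate such that
    $$
        F_a := \{ v \in \bin^n : Q(a,v,y) \text{ holds for some } y \in \bin^m \}
    $$
    is nonempty for every word $a$.
    Then one can compute from $a$, in polynomial time, an instance $I$ of $\Lambda$ and integer intervals whose min-max regret is $\rad(F_a)$.
\end{lemma}
\begin{proof}
\proofsubparagraph*{Construction.}
Define $\Lambda_0 \in \LOP$ as follows.
Each word $a$ is an instance, with universe $\{1,\dots,n+m\}$, weights $0$, threshold $0$, and sense $\min$.
Its solutions are the sets whose characteristic vector $vy$ satisfies $Q(a,v,y)$.
All solutions are optimal, and the instance is tight because $F_a \neq \emptyset$.

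Take a tight solution-embedding reduction $(g,f)$ from $\Lambda_0$ to $\Lambda$, and let $I := g(a)$, with weights $w$.
Put $e_i := f_a(i)$ for $i = 1,\dots,n$.
For $S \subseteq \U(I)$, let $\pi(S) \in \bin^n$ record which of the distinct elements $e_1,\dots,e_n$ lie in $S$.
By \eqref{eq:tse},
\begin{equation}
\label{eq:trace}
    \{ \pi(S) : S \in \sol_{opt}(I) \} = F_a .
\end{equation}
Give every $u \in \U(I)$ the midpoint $n \cdot w(u)$.
Give $e_1,\dots,e_n$ the half-width $1$ and all other elements the half-width $0$.
All of this takes polynomial time.

\proofsubparagraph*{Correctness.}
By \Cref{lem:formula},
\begin{equation}
\label{eq:key}
    r(S) = \max_{T \in \sol(I)} \Bigl[\, n \cdot s \cdot \bigl( w(S) - w(T) \bigr) + d\bigl( \pi(S), \pi(T) \bigr) \Bigr].
\end{equation}
The weights are integers, and the distance lies between $0$ and $n$.
If $S$ is not optimal, an optimal $T$ therefore gives $r(S) \geq n$.
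If $S$ is optimal, a non-optimal $T$ gives at most $-n + n = 0$, which $T = S$ already achieves.
So only optimal $T$ matter, and \eqref{eq:trace} yields $r(S) = \max_{v' \in F_a} d(\pi(S), v') \leq n$.
Hence the minimum of $r$ is attained at an optimal $S$, and by \eqref{eq:trace} it equals $\rad(F_a)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
    Containment is \Cref{cor:containment}.
    For hardness, let $L \in \Sigma_2^p$ be given by \eqref{eq:sigma2}.
    Put $n := k+1$, write the strings of length $n$ as $bx$ with a leading bit $b$, and let
    $$
        F_a := \{ bx \in \bin^n : b = 1, \text{ or } V(a,x,y) = 0 \text{ for some } y \in \bin^m \}.
    $$
    If $a \notin L$, then $F_a$ is the whole cube, so $\rad(F_a) = n$.
    If $a \in L$ with witness $x$, then $1\overline x$ lies in $F_a$ and its complement $0x$ does not, so $\rad(F_a) \leq n-1$.
    Thus \Cref{lem:radius}, with the threshold $t_R := n-1$, reduces $L$ to $\Regret$.
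\end{proof}

The problem admits negative cost bounds, and our construction produces one when $w(e_i) = 0$.
The construction in \cite{GOW26} happens to use only non-negative intervals of length at most $1$.
Our proof gives this refinement too.

\begin{remark}
\label{rem:nonnegative}
    \Cref{lem:radius} and \Cref{thm:main} remain true if we require $0 \leq \underline c_u \leq \overline c_u \leq \underline c_u + 1$ for all $u$.
    Run the construction for $F'_a := \{ v \overline v : v \in F_a \} \subseteq \bin^{2n}$, but use the interval $[2n\,w(u),\, 2n\,w(u) + 1]$ on $e_1,\dots,e_{2n}$ and the fixed cost $2n\,w(u)$ elsewhere.
    In \eqref{eq:key}, the factor $n$ becomes $2n$, and the distance is replaced by the number of $e_i$ in $S \setminus T$ (if $s = 1$) or in $T \setminus S$ (if $s = -1$).
    This number lies between $0$ and $2n$.
    For optimal $S$ and $T$ it equals $d(\pi(S),\pi(T))/2$, since both strings have $n$ ones.
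    The argument after \eqref{eq:key} now gives the min-max regret $\rad(F'_a)/2 = \rad(F_a)$.
\end{remark}

\section{Approximating the Min-Max Regret}
\label{sec:approximation}

Kasperski and Zieli\'nski \cite{KZ06} showed that a solution $S^*$ that is optimal for the midpoint costs $\mu$ has at most twice the min-max regret.
Indeed, $D$ obeys the triangle inequality and $D(S^*,S) \leq D(S,S^*)$, so $r(S^*) \leq D(S^*,S) + r(S) \leq 2\,r(S)$ for every solution $S$.
For a problem in $\LOP$, such an $S^*$ can be found in polynomial time with an $\NP$ oracle.
The Radius Lemma shows that the factor $2$ is best possible for such algorithms.

\begin{theorem}
\label{thm:gap}
    Let $\Lambda$ be $\LOP$-complete, and fix a rational $\varepsilon \in (0,1)$.
    Given an instance of $\Regret$ and an integer $n \geq 1$, it is $\Sigma_2^p$-hard to distinguish min-max regret at most $(1+\varepsilon)n/2$ from min-max regret $n$.
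    Consequently, unless $\Sigma_2^p = \textsf{P}^{\NP}$, no polynomial-time algorithm with an $\NP$ oracle finds a solution within a constant factor $\alpha < 2$ of the min-max regret.
\end{theorem}

We replace the extra bit by a code in which all distances are close to $n/2$.
The code is the standard concatenation of a Reed--Solomon code with a Hadamard code; compare \cite{AGHP92}.
Explicit combinatorial objects were used earlier to create gaps for other $\Sigma_2^p$ problems, for instance dispersers by Umans \cite{Uma99}.

\begin{proof}
\proofsubparagraph*{Construction.}
Let $L \in \Sigma_2^p$ be given by \eqref{eq:sigma2}.
Let $q$ be the smallest prime with $q \geq k/\varepsilon$, so $q \leq 2\lceil k/\varepsilon \rceil$ by Bertrand's postulate.
Put $\ell := \lceil \log_2 q \rceil$ and $n := q 2^\ell$.
For $x \in \bin^k$, let $p_x(z) := \sum_{i=1}^k x_i z^{i-1}$ over $\mathbb F_q$.
The codeword $\gamma(x) \in \bin^n$ has one bit for each $(z,h) \in \mathbb F_q \times \bin^\ell$, namely the inner product modulo $2$ of $h$ with the binary expansion of $p_x(z)$.
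We apply \Cref{lem:radius} to
$$
    F_a := \{ \gamma(x) : x \in \bin^k \} \ \cup \ \{ \overline{\gamma(x)} : x \in \bin^k,\ V(a,x,y) = 0 \text{ for some } y \},
$$
whose members are certified by pairs $(x,y)$.

\proofsubparagraph*{Correctness.}
For $x \neq x'$, the polynomials $p_x$ and $p_{x'}$ agree at fewer than $k \leq \varepsilon q$ points.
A point of agreement contributes nothing to the distance of the codewords, and every other point contributes exactly $2^{\ell-1}$.
Hence
$$
    (1-\varepsilon)\,n/2 \ \leq \ d(\gamma(x),\gamma(x')) \ \leq \ n/2 .
$$
If $a \notin L$, then $F_a$ is closed under complementation, so $\rad(F_a) = n$.
If $a \in L$ with witness $x$, then each member of $F_a$ is a codeword or has the form $\overline{\gamma(x')}$ with $x' \neq x$.
Its distance from $\gamma(x)$ is at most $n/2$ in the first case and at most $n - (1-\varepsilon)n/2$ in the second.
So $\rad(F_a) \leq (1+\varepsilon)n/2$.

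For the last statement, choose $\varepsilon$ with $\alpha(1+\varepsilon) < 2$.
The solution $S$ returned by an $\alpha$-approximation then satisfies $r(S) < n$ if and only if $a \in L$.
By \Cref{lem:formula}, one query to the $\NP$ oracle tests this inequality.
\end{proof}

By \Cref{rem:nonnegative}, this theorem also holds for non-negative costs.

\section{Conclusion}
\label{sec:conclusion}

The hardness of interval min-max regret for $\LOP$-complete problems has a geometric explanation.
Such a problem can realize any nonempty set of strings with an $\NP$ membership test, and symmetric intervals turn its min-max regret into the radius of that set.
One choice of the set gives $\Sigma_2^p$-completeness, and another gives the approximation threshold $2$.

\subparagraph*{Limitations.}
We simplify the meta-theorem, not the verification of its hypothesis.
Applying it to a concrete problem still requires a proof of $\LOP$-completeness, as provided in the compendium of \cite{GOW26}.
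The duality developed there remains useful for that purpose.

\subparagraph*{Open questions.}
\Cref{thm:gap} says nothing about nominal problems that are solvable in polynomial time.
Can a similar use of codes show that the factor $2$ is optimal for shortest paths or spanning trees?
It would also be worth knowing whether other meta-theorems, such as those in \cite{GJOW26}, become shorter when completeness is applied directly to a verifier.

\end{document}
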